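\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SO}{SO}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\title{Ricci-Flat Metrics of Split Signature\\ on $S^1\times S^3$ and $S^2\times T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that every principal $2$-torus bundle over the $2$-sphere carries smooth invariant Ricci-flat metrics of signature $(2,2)$. This applies in particular to $S^1\times S^3$ and $S^2\times T^2$, which have no Riemannian Einstein metric, and it proves that a compact Ricci-flat $4$-manifold of split signature need not be aspherical. The metrics are given by quadratures in terms of two functions of one variable. The torus orbits are Lorentzian, except for four which are totally null. I prove that the restricted holonomy group is always $\SO_0(2,2)$ and that the metrics form an infinite dimensional family modulo isometry and scale. An appendix derives the reduced Einstein equations in the form needed here.
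\end{abstract}

\section{Introduction}

In~\cite{Pet}, J.~Petean determined almost completely which compact complex surfaces admit K\"ahler--Einstein metrics of signature $(2,2)$, also called split or neutral signature. In the Ricci-flat case his answer is complete: the surfaces are the complex tori, the hyperelliptic surfaces and the primary Kodaira surfaces. The metrics are far from rigid, since the examples of Petean and of H.~Kamada~\cite{Kam} involve arbitrary functions. The topology, however, is very restricted. Each of these manifolds is finitely covered by a torus bundle over a torus, and so is aspherical.

Without the K\"ahler hypothesis, little is known about which compact $4$-manifolds carry Einstein metrics of split signature. P.~Law~\cite{Law}, and Y.~Matsushita and Law~\cite{MaLa}, obtained inequalities of Hitchin--Thorpe type, but only under assumptions on the algebraic type of the curvature. On the side of existence, the compact Ricci-flat examples that I know of, including those in the surveys~\cite{DGM,DuWe}, are all aspherical.

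The natural test cases are $S^1\times S^3$ and $S^2\times T^2$. By a theorem of M.~Berger (see~\cite[Chapter~6]{Bes}), a compact Riemannian Einstein $4$-manifold with zero Euler characteristic is flat, so neither has a Riemannian Einstein metric. Both are parallelizable, and hence have metrics of split signature, for which Berger's argument fails because the Gauss--Bonnet integrand has no sign. K\"ahler geometry cannot supply Ricci-flat examples: neither manifold is on Petean's list, and $S^1\times S^3$ is not even symplectic.

In this paper I settle both cases by constructing Ricci-flat metrics of split signature on every principal $T^2$-bundle over $S^2$, that is, on $S^2\times T^2$, on $S^1\times S^3$, and on the product of $S^1$ with any lens space $L(n,1)$ (Theorem~\ref{main}). To my knowledge these are the first compact Ricci-flat $4$-manifolds of split signature which are not aspherical, and the first Einstein metrics on $S^1\times S^3$. They have restricted holonomy $\SO_0(2,2)$ (Theorem~\ref{hol}) and they have infinitely many moduli (Theorem~\ref{moduli}). The construction gives no information about manifolds with nonzero Euler characteristic, such as $S^2\times S^2$.

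Several of the tools come from the relativity literature on metrics with two commuting Killing fields. The local solutions were found as one-soliton transforms of diagonal metrics, in the sense of V.~Belinski and V.~Zakharov~\cite{BeZa}, although I verify them directly. The integrals used to define them are of the Abel type familiar from colliding plane waves~\cite{HaEr,KhPe,Sze}. The condition imposed where the area of the orbits has null gradient is like the matching condition in R.~Gowdy's closed cosmologies~\cite{Gow}. What is special to split signature is that an orbit can be a totally null surface, so that its area can vanish at an isolated point of the orbit space while the metric stays regular. Near such an orbit the geometry is modelled on a complexification of C.~Misner's flat spacetime~\cite{Mis}. Four such orbits allow the orbit space to be a sphere.

\section{Local Ricci-flat metrics from a linear system}

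Products of $1$-forms are symmetric, so that $\xi\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$. Consider first the flat metric $\im(\dd z\,\dd w)$ on $\C^2$. It is invariant under the action $(z,w)\mapsto(cz,w/c)$ of $\C^\times$, as is the function $s=zw$. Writing $z=\sqrt s\,e^{i\zeta}$ and $w=\sqrt s\,e^{-i\zeta}$ gives
\begin{gather}\label{flat}
4\im(\dd z\,\dd w)=\im\Bigl(\frac{\dd s^2}{s}+4s\,\dd\zeta^2\Bigr).
\end{gather}
The orbits with $s\neq0$ are Lorentzian, with area proportional to $|s|$. The singularity at $s=0$ is only apparent, since one can insert either of the totally null orbits $\{z=0,\,w\neq0\}$ and $\{w=0,\,z\neq0\}$. The orbit space is the quotient of a Lorentzian plane, with coordinate $\sqrt s$, by $\pm1$.

The quotient of a Lorentzian torus by $\pm1$ is a sphere with four points of this kind, which suggests replacing $\sqrt s$ by a periodic function. Accordingly, let $x$, $y$ be real coordinates and put
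\begin{gather*}
a=\sin x,\qquad a'=\cos x,\qquad b=\sin y,\qquad b'=\cos y,\\
\sigma=a+ib,\qquad s=\sigma^2,\qquad \rho=|s|=a^2+b^2.
\end{gather*}
With this substitution,~\eqref{flat} degenerates along the lines $a'b'=0$, where $\sigma$ has folds. I will repair this by deforming the metric with a solution of the following linear system.

\begin{defn}
A \emph{potential} on an open subset of the $(x,y)$-plane is a smooth complex function $W=u+i\psi$ such that
\begin{gather}\label{lin}
W_x=\bar\sigma p,\qquad W_y=-i\bar\sigma q
\end{gather}
for some smooth \emph{real} functions $p$ and $q$.
\end{defn}

In real terms,~\eqref{lin} reads
\begin{gather}\label{real}
u_x=ap,\qquad \psi_x=-bp,\qquad u_y=-bq,\qquad \psi_y=-aq.
\end{gather}
Equality of mixed derivatives gives $\bar\sigma(p_y+iq_x)=i(b'p-a'q)$, and hence
\begin{gather}\label{pq}
\rho p_y=-b(b'p-a'q),\qquad \rho q_x=a(b'p-a'q).
\end{gather}
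It follows that $(\rho p^2)_y=2a'b\,pq$ and $(\rho q^2)_x=2ab'pq$. The $1$-form
\begin{gather}\label{omega}
\omega=\frac a{a'}\bigl(\rho p^2-1\bigr)\dd x+\frac b{b'}\bigl(\rho q^2-1\bigr)\dd y
\end{gather}
is therefore closed where $a'b'\neq0$. A primitive of $\omega$ is the remaining ingredient of the metric.

\begin{thm}\label{local}
Let $W=u+i\psi$ be a potential with $0<\psi<\pi/2$ on an open set where $\rho>0$, and let $\ell$ be a smooth real function with
\begin{gather}\label{ell}
a'\ell_x=a\bigl(\rho p^2-1\bigr),\qquad b'\ell_y=b\bigl(\rho q^2-1\bigr).
\end{gather}
Put $S=\sin2\psi$ and $m=e^W\dd t^1+e^{-W}\dd t^2$, where $t^1$, $t^2$ are two further real coordinates. Then
\begin{gather}\label{metric}
g=8e^\ell S\,\dd x\,\dd y+\frac{\im(s\,m^2)}{S}
\end{gather}
is a Ricci-flat metric of signature $(2,2)$.
\end{thm}

\begin{proof}
Write $g=\Omega\,\dd x\,\dd y+\rho\hat\gamma$ with $\Omega=8e^\ell S$. I will check the hypotheses of Proposition~\ref{reduced}. In this proof $m$ is regarded as a function of $(x,y)$ with values in $\R^{2*}\otimes\C$. The operator $*$ is defined by ${*\dd x}=\dd x$ and ${*\dd y}=-\dd y$, so that $*^2=1$, $\xi\wedge{*\eta}=\eta\wedge{*\xi}$ and ${*\xi}\wedge{*\eta}=-\xi\wedge\eta$.

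Let $\theta$ be a local branch of $\arg\sigma$, so that $\rho\,\dd\theta=ab'\dd y-a'b\,\dd x$, and set
\begin{gather*}
n=n_1+in_2=S^{-1/2}e^{i\theta}m.
\end{gather*}
Then $\hat\gamma=\im(n^2)=2n_1n_2$. Since $m\wedge\bar m=2iS\,\dd t^1\wedge\dd t^2$, the covectors $n_1$, $n_2$ form a basis and $\det\hat\gamma=-1$. Thus $g$ has signature $(2,2)$. Clearly $\rho_{xy}=0$.

The identity $iS\bigl(e^W\dd t^1-e^{-W}\dd t^2\bigr)=m\cos2\psi-\bar m$ gives $\dd n=i\alpha\, n+(\beta_1+i\beta_2)\bar n$, where $\alpha=\dd\theta-\cot2\psi\,\dd u$ and $\beta_1+i\beta_2=iS^{-1}e^{2i\theta}\dd W$. Now $e^{2i\theta}\dd W=\sigma(p\,\dd x-iq\,\dd y)$, so by~\eqref{real}
\begin{gather*}
\beta_1=S^{-1}{*\dd\psi},\qquad \beta_2=S^{-1}{*\dd u}.
\end{gather*}
With $P=\beta_2+\alpha$ and $Q=\beta_2-\alpha$ one has $\dd n_1=\beta_1n_1+Qn_2$ and $\dd n_2=Pn_1-\beta_1n_2$. If $e_1$, $e_2$ is the dual basis, then
\begin{gather}\label{J}
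\dd\hat\gamma=2P\,n_1^2+2Q\,n_2^2,\qquad
\hat J:=\hat\gamma^{-1}\dd\hat\gamma=2P\,e_2\otimes n_1+2Q\,e_1\otimes n_2.
\end{gather}

The diagonal entries of $\dd(\rho\,{*\hat J})$ in this basis are multiples of $P\wedge{*Q}-Q\wedge{*P}=0$. The off-diagonal entries are twice $\dd(\rho\,{*P})+2\rho\beta_1\wedge{*P}$ and twice $\dd(\rho\,{*Q})-2\rho\beta_1\wedge{*Q}$. Hence equation~\eqref{wave} is equivalent to
\begin{gather}\label{two}
\dd(\rho\,{*\alpha})+2\rho\,\beta_1\wedge{*\beta_2}=0,\qquad
\dd(\rho\,{*\beta_2})+2\rho\,\beta_1\wedge{*\alpha}=0.
\end{gather}
The form $\rho\,{*\dd\theta}=-\dd(ab)$ is closed. So is $\rho\,{*\dd u}=\rho(ap\,\dd x+bq\,\dd y)$, by~\eqref{pq}. Therefore
\begin{gather*}
\dd(\rho\,{*\alpha})=2\rho S^{-2}\dd\psi\wedge{*\dd u}=-2\rho\,\beta_1\wedge{*\beta_2},
\end{gather*}
which is the first equation in~\eqref{two}. The left hand side of the second, multiplied by $S$, is
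\begin{gather*}
\dd\rho\wedge\dd u-2\rho\cot2\psi\,\dd\psi\wedge\dd u-2\rho\,\dd\psi\wedge\alpha
=\dd\rho\wedge\dd u-2\rho\,\dd\psi\wedge\dd\theta.
\end{gather*}
This vanishes because, by~\eqref{real}, both $\dd\rho\wedge\dd u$ and $2\rho\,\dd\psi\wedge\dd\theta$ equal $-2ab(a'q+b'p)\,\dd x\wedge\dd y$.

It remains to check the constraints~\eqref{constr}. By~\eqref{J}, the tensor $E$ appearing there is $2(\beta_2^2-\alpha^2)$, so that
\begin{gather*}
E(\partial_x,\partial_x)=2u_x^2-2\theta_x^2+4\theta_xu_x\cot2\psi.
\end{gather*}
Also $\rho_{xx}=2a'^2-2a^2$, $\rho_x^2/(2\rho)+2\rho\theta_x^2=2a'^2$ and $\rho\theta_xu_x=aa'\psi_x$. Using~\eqref{ell},
\begin{gather*}
\rho_{xx}-\frac{\rho_x^2}{2\rho}+\rho E(\partial_x,\partial_x)
=2a^2\bigl(\rho p^2-1\bigr)+4aa'\psi_x\cot2\psi
=\rho_x(\ell+\log S)_x,
\end{gather*}
as required. The constraint in $y$ follows in the same way from $\rho_{yy}=2b'^2-2b^2$, $\rho_y^2/(2\rho)+2\rho\theta_y^2=2b'^2$ and $\rho\theta_yu_y=bb'\psi_y$.
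\end{proof}

The constant potential $W=i\pi/4$, with $e^\ell=a'b'$ near the origin, gives back the flat metric~\eqref{flat}.

\section{Doubly periodic potentials}

For $\ell$ to be smooth across the folds,~\eqref{ell} requires that
\begin{gather}\label{fold}
\rho p^2=1\ \text{ where } a'=0,\qquad \rho q^2=1\ \text{ where } b'=0.
\end{gather}
On the other hand, $\psi$ must stay between $0$ and $\pi/2$. These demands are compatible because~\eqref{fold} concerns only the derivative of $W$, so it can be met by short pulses of small amplitude. The pulses are described by the following data.

\begin{defn}
A \emph{profile} is a smooth function $f\colon[0,1]\to[-1,1]$ which vanishes on $[0,8/9]$ and satisfies $f(1)=1$ and $\int_0^1f(k)\,\dd k=0$.
\end{defn}

The profiles form an infinite dimensional convex set. Given a profile $f$, define
\begin{gather}\label{wf}
w_f(x,y)=\int_0^{a'}(k-iab)F\,\dd\eta,\qquad\text{where}\quad k=a^2+\eta^2,\quad F=\frac{f(k)}{\sqrt{k+b^2}}.
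\end{gather}
The upper limit may have either sign, and $k$ lies in $[0,1]$ throughout. Since $f$ vanishes near $0$, $F$ is a smooth function of $k$ and $y$. Thus $w_f$ is smooth on the torus $\Sigma=\R^2/(2\pi\mathbb Z)^2$. It is even under the first, and odd under the second, of the involutions
\begin{gather*}
\iota(x,y)=(-x,-y),\qquad \jmath(x,y)=(\pi-x,\pi-y).
\end{gather*}

\begin{lem}\label{pulse}
The function $w_f$ is a potential with $|\im w_f|\leqslant1/3$. Its coefficients $p_f$, $q_f$ in~\eqref{lin} satisfy $p_f=-\rho^{-1/2}$ where $a'=0$, and $q_f=0$ where $b'=0$.
\end{lem}

\begin{proof}
Let $I=\int_0^{a'}F\,\dd\eta$, and let $F_1=(1+b^2)^{-1/2}$ be the value of $F$ at $\eta=a'$, where $k=1$. Since $k-iab=a\bar\sigma+\eta^2$, one has $w_f=a\bar\sigma I+\int_0^{a'}\eta^2F\,\dd\eta$. Now $\eta\,\partial_xF=aa'\partial_\eta F$, so integration by parts gives
\begin{gather*}
\partial_x\int_0^{a'}\eta^2F\,\dd\eta=-aa'^2F_1+aa'(a'F_1-I)=-aa'I.
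\end{gather*}
As $\bar\sigma_x=a'$, it follows that $\partial_xw_f=\bar\sigma\,(aI)_x$. For the other derivative, note that
\begin{gather*}
\frac{\partial}{\partial b}\,\frac{k-iab}{\sqrt{k+b^2}}=\frac{-i\bar\sigma k}{(k+b^2)^{3/2}}.
\end{gather*}
Thus $w_f$ is a potential, with
\begin{gather*}
p_f=(aI)_x,\qquad q_f=b'\int_0^{a'}\frac{kF}{k+b^2}\,\dd\eta.
\end{gather*}
Where $a'=0$ one has $a^2=1$, $I=0$ and $I_x=-aF_1$, so $p_f=-F_1=-\rho^{-1/2}$.

Finally, $|abF|\leqslant1$, and $F$ vanishes unless $a'^2-1/9\leqslant\eta^2\leqslant a'^2$. This confines $\eta$ to a subinterval of the range of integration of length at most $1/3$, which proves the bound.
\end{proof}

The system~\eqref{lin} has a symmetry exchanging the two variables. If $w$ is a potential with coefficients $p$ and $q$, then $\overline{w(y,x)}$ is a potential with coefficients $-q(y,x)$ and $-p(y,x)$. Both families of folds can therefore be treated at once.

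\begin{prop}\label{periodic}
For any two profiles $f_1$ and $f_2$, the function
\begin{gather}\label{W}
W(x,y)=\frac{i\pi}4+w_{f_1}(x,y)+\overline{w_{f_2}(y,x)}
\end{gather}
is an $\iota$-invariant potential on $\Sigma$ with $0<\psi<\pi/2$. Equations~\eqref{ell} have a smooth solution $\ell$ on $\Sigma$ which is invariant under both $\iota$ and $\jmath$.
\end{prop}

\begin{proof}
By Lemma~\ref{pulse} and the symmetry just noted, $W$ is a potential satisfying~\eqref{fold}, and $|\psi-\pi/4|\leqslant2/3<\pi/4$. The zeros of $a'$ and $b'$ are simple, so~\eqref{fold} shows that the form $\omega$ of~\eqref{omega} extends to a smooth closed $1$-form on $\Sigma$.

Since $W\circ\iota=W$ and $\sigma\circ\iota=-\sigma$, while $W\circ\jmath=i\pi/2-W$ and $\sigma\circ\jmath=\sigma$, the functions $p$ and $q$ are invariant under both involutions. Hence so is $\omega$. But $\iota$ acts as $-1$ on $H^1(\Sigma,\R)$, so $\omega=\dd\ell$ for a smooth function $\ell$. The differences $\ell\circ\iota-\ell$ and $\ell\circ\jmath-\ell$ are constant, and they vanish because each involution has a fixed point.
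\end{proof}

\section{The extension across the null tori}

Fix $W$ and $\ell$ as in Proposition~\ref{periodic}, and let $B=\Sigma/\iota$, which is a topological $2$-sphere. The zeros of $\sigma$ are the four fixed points $(0,0)$, $(\pi,0)$, $(0,\pi)$ and $(\pi,\pi)$ of $\iota$. I call their images the \emph{corners} of $B$, and denote the complement of the corners by $B^\circ$. Near each fixed point, $\sigma$ is a local diffeomorphism which is odd under $\iota$. I can therefore make $B$ into a smooth surface by declaring $s=\sigma^2$ to be a chart at each corner. Orient $B$ by $\dd x\wedge\dd y$. The chart $s$ is then positively or negatively oriented according to the sign $\varepsilon=a'b'=\pm1$ at the corner.

All the coefficients of~\eqref{metric} descend to $B^\circ$. To describe them at a corner, let $\mathcal O$ be the ring of convergent power series in $s$ and $\bar s$.

\begin{lem}\label{corner}
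Near each corner, $W\in i\pi/4+\bar s\,\mathcal O$. The function $\lambda=\ell-\log|a'b'|$ belongs to $\ell_0+s\,\mathcal O$, where $\ell_0$ is the value of $\ell$ at the corner.
\end{lem}

\begin{proof}
For small $a$, taking $k$ as the variable of integration in~\eqref{wf} gives
\begin{gather*}
w_{f_1}(x,y)=\pm\frac12\int_{8/9}^1\frac{f_1(k)\,(k-iab)}{\sqrt{(k-a^2)(k+b^2)}}\,\dd k,
\end{gather*}
the sign being that of $a'$. Now $iab=(s-\bar s)/4$ and $(k-a^2)(k+b^2)=(k-iab)^2-k\bar s$. The integrand is thus $f_1(k)$ times an element of $1+\bar s\,\mathcal O$, and the series converges uniformly in $k$ for small $s$. Since $f_1$ has integral zero, $w_{f_1}\in\bar s\,\mathcal O$. The last term of~\eqref{W} is treated in the same way, using $(k-b^2)(k+a^2)=(k+iab)^2+k\bar s$. This proves the first assertion.

Write $W=i\pi/4+\bar sY$, and put $\mu=2W_{\bar s}$ and $\nu=2Y_s$, which lie in $\mathcal O$. Using $a$ and $b$ as coordinates, and the relation $\sigma\bar s=\rho\bar\sigma$, the chain rule gives
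\begin{gather*}
W_a=\bar\sigma(\mu+\rho\nu),\qquad W_b=-i\bar\sigma(\mu-\rho\nu).
\end{gather*}
Hence $\mu+\rho\nu=p/a'$ and $\mu-\rho\nu=q/b'$. Since $4a\,\dd a=\dd(\rho+\re s)$ and $4b\,\dd b=\dd(\rho-\re s)$, equation~\eqref{ell} becomes
\begin{align*}
\dd\lambda&=\rho(\mu+\rho\nu)^2a\,\dd a+\rho(\mu-\rho\nu)^2b\,\dd b\\
&=\tfrac14\bigl(\mu^2+s\bar s\,\nu^2\bigr)\dd(s\bar s)+s\bar s\,\mu\nu\,\dd(\re s).
\end{align*}
This closed form has coefficients in $\mathcal O$, so $\lambda\in\mathcal O$. The formula also shows that $\lambda_{\bar s}\in s\,\mathcal O$. Hence the series for $\lambda$ contains no positive pure powers of $\bar s$, which is the second assertion.
\end{proof}

As in the flat model, the pole of the metric at $s=0$ is removed by a logarithmic change of the fibre coordinates. At each corner, choose one of the two complex numbers $\kappa$ with $\kappa^2=\varepsilon e^{\ell_0}$, and set
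\begin{gather}\label{v}
v=\kappa\bigl(e^{i\pi/4},-e^{-i\pi/4}\bigr)\in\C^2.
\end{gather}

\begin{lem}\label{extend}
Near a corner, substitute $(\dd t^1,\dd t^2)=\dd\tau+\re(v\,\dd s/s)$ in~\eqref{metric}, where $\tau=(\tau^1,\tau^2)$. Then, in the coordinates $(s,\tau)$, $g$ extends across $s=0$ as a smooth nondegenerate metric, and the surface $s=0$ is totally null.
\end{lem}

\begin{proof}
Since $8\,\dd a\,\dd b=\im(\dd s^2/s)$ and $e^\ell\dd x\,\dd y=\varepsilon e^\lambda\dd a\,\dd b$,
\begin{gather*}
g=\im\Bigl(\varepsilon e^\lambda S\,\frac{\dd s^2}s+\frac{s\,m^2}S\Bigr).
\end{gather*}
Here $S=-i\sinh(W-\overline W)$ lies in $\mathcal O$ and equals $1$ at $s=0$. The substitution gives
\begin{gather*}
m=e^W\dd\tau^1+e^{-W}\dd\tau^2+\kappa\sinh\Bigl(W+\frac{i\pi}4\Bigr)\frac{\dd s}s+\bar\kappa\sinh\Bigl(W-\frac{i\pi}4\Bigr)\frac{\dd\bar s}{\bar s}.
\end{gather*}
By Lemma~\ref{corner}, the last term is smooth. The same lemma gives $\overline W\equiv-i\pi/4$ modulo $s\,\mathcal O$, and hence $\sinh(W+i\pi/4)\equiv iS$ modulo $s\,\mathcal O$. Therefore $m=i\kappa S\,\dd s/s+\tilde m$ with $\tilde m$ smooth, and
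\begin{gather}\label{regular}
g=\im\Bigl(\varepsilon S\,\frac{e^\lambda-e^{\ell_0}}{s}\,\dd s^2+2i\kappa\,\dd s\,\tilde m+\frac{s\,\tilde m^2}S\Bigr).
\end{gather}
This is smooth by the second part of Lemma~\ref{corner}.

Along $s=0$, $g$ is the sum of a quadratic form in $\dd s$, $\dd\bar s$ and the term $\im(2i\kappa\,\dd s\,m_0)$, where $m_0=e^{i\pi/4}\dd\tau^1+e^{-i\pi/4}\dd\tau^2$. As $m_0$ is an isomorphism $\R^2\to\C$, the $\tau$-plane is totally null and is paired nondegenerately with the $s$-plane. So $g$ is nondegenerate.
\end{proof}

Lemma~\ref{extend} places no condition on the periods of the fibre coordinates. The only global condition is that the four logarithmic terms should add up to an Euler class, and this can be arranged by choosing the torus suitably.

\begin{thm}\label{main}
Let $M$ be a principal $T^2$-bundle over $S^2$, so that $M$ is $S^2\times T^2$ or $S^1\times L(n,1)$ for some $n\geqslant1$, where $L(1,1)=S^3$. Then for any two profiles $f_1$ and $f_2$, there is a smooth $T^2$-invariant Ricci-flat metric of signature $(2,2)$ on $M$, given by~\eqref{metric} and~\eqref{W} on the complement of four totally null orbits.
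\end{thm}

\begin{proof}
Using cutoff functions, choose a smooth $\R^2$-valued $1$-form $A$ on $B^\circ$ which equals $\re(v\,\dd s/s)$ near each corner, with $v$ as in~\eqref{v}. Then $\dd A$ extends by zero to $B$. By Stokes' theorem,
\begin{gather*}
\mathbf e:=\int_B\dd A=2\pi\sum_{\text{corners}}\varepsilon\,\im v.
\end{gather*}
Let $\Lambda\subset\R^2$ be any lattice containing $\mathbf e$. Then there is a principal $\R^2/\Lambda$-bundle $M\to B$ with a connection form $\vartheta$ whose curvature is $-\dd A$. Its Euler class in $H^2(B,\Lambda)=\Lambda$ is $\mathbf e$, up to a conventional sign.

Over $B^\circ$, the connection form $\vartheta+A$ is closed, so it is locally $(\dd t^1,\dd t^2)$ for fibre coordinates $t^1$, $t^2$. Thus~\eqref{metric} defines an invariant metric $g$ over $B^\circ$, and $g$ is Ricci-flat by Theorem~\ref{local}. Near a corner, $\vartheta$ is itself closed, so it is locally $\dd\tau$ for smooth fibre coordinates $\tau$. By Lemma~\ref{extend}, $g$ extends to a smooth metric on $M$, which is Ricci-flat of signature $(2,2)$ by continuity.

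It remains to see which bundles occur. At the corners $(0,0)$ and $(\pi,\pi)$, $\kappa$ is real and $\im v=\pm2^{-1/2}e^{\ell_0/2}(1,1)$. At $(\pi,0)$ and $(0,\pi)$, $\kappa$ is imaginary and $\im v=\pm2^{-1/2}e^{\ell_0/2}(1,-1)$. The four signs can be chosen independently. The two corners in each pair are exchanged by $\jmath$, so they have the same value of $\ell_0$ by Proposition~\ref{periodic}.

Choosing opposite signs within each pair gives $\mathbf e=0$, and hence $M=S^2\times T^2$. Any other choice gives $\mathbf e\neq0$. In that case, for each $n\geqslant1$ there is a lattice $\Lambda$ in which $\mathbf e/n$ is primitive, and then $M=S^1\times L(n,1)$. Up to automorphisms of the torus, these are all the principal $T^2$-bundles over $S^2$.
\end{proof}

In the flat model, the two signs of $\kappa$ correspond to inserting the orbit $z=0$ or the orbit $w=0$, and so to the two extensions of Misner's spacetime. Thus the metrics on $S^2\times T^2$ and $S^1\times S^3$ are locally isometric away from the null orbits.

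\begin{rem}
Like Misner's spacetime, these metrics are geodesically incomplete. Identify $K\in\R^2$ with the Killing field it generates. By~\eqref{regular}, along a null orbit one has $\dd\bigl(g(K,K)\bigr)=\im\bigl(m_0(K)^2\dd s\bigr)$ and $g(K,\cdot)=\im\bigl(i\kappa\,m_0(K)\,\dd s\bigr)$. If $m_0(K)=2i\kappa$, it follows that $\nabla_KK=-\frac12\operatorname{grad}g(K,K)=-K$ there. The flow lines of $K$ in this orbit are then reparameterized geodesics whose velocity blows up in finite affine time.
\end{rem}

\section{Holonomy and moduli}

The metrics of Petean and Kamada have special holonomy. The metrics of Theorem~\ref{main} do not, and this can be seen from the first derivatives of the Killing fields at a single point.

\begin{thm}\label{hol}
Each metric of Theorem~{\rm\ref{main}} has restricted holonomy group $\SO_0(2,2)$. In particular it is neither selfdual nor antiselfdual, and no covering of it has a parallel complex structure or a nontrivial parallel distribution.
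\end{thm}

\begin{proof}
Work at a point over $(x,y)=(\pi/2,\pi/2)$. Identify $\mathfrak{so}(2,2)$ with $\wedge^2_+\oplus\wedge^2_-$, each summand being an ideal isomorphic to $\mathfrak{sl}(2,\R)$, and let $\mathfrak h$ be the holonomy algebra. Since $g$ is Einstein, its curvature operator preserves $\wedge^2_\pm$ everywhere. By the Ambrose--Singer theorem, $\mathfrak h=\mathfrak h_+\oplus\mathfrak h_-$ with $\mathfrak h_\pm\subseteq\wedge^2_\pm$.

I use two standard facts about Killing fields (cf.~\cite{Kos}), valid in any signature. First, $\nabla K$ normalizes $\mathfrak h$, because the bundle of holonomy algebras is preserved both by parallel transport and by the flow of $K$. Second, if $K_1$ and $K_2$ commute, then $[\nabla K_1,\nabla K_2]$ equals the curvature $R(K_1,K_2)$ up to sign, and so lies in $\mathfrak h$.

At the chosen point, $W=i\pi/4$ and $\dd\rho=\dd\theta=0$. In the notation of~\eqref{J}, this gives $\alpha=0$ and $P=Q=p\,\dd x+q\,\dd y$, where $pq\neq0$ by~\eqref{fold}. Regard $n_1$ and $n_2$ as covectors on $M$, so that $g=\Omega\,\dd x\,\dd y+2\rho\,n_1n_2$. For $K\in\R^2$, the $2$-form corresponding to $\nabla K$ is a fixed nonzero multiple of
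\begin{gather*}
\dd\bigl(g(K,\cdot)\bigr)=2\rho\,(p\,\dd x+q\,\dd y)\wedge\bigl(n_1(K)\,n_1+n_2(K)\,n_2\bigr).
\end{gather*}
For a suitable orientation, $\dd x\wedge n_1$ and $\dd y\wedge n_2$ are null elements of $\wedge^2_+$, while $\dd y\wedge n_1$ and $\dd x\wedge n_2$ are null elements of $\wedge^2_-$. Let $K_1$, $K_2$ be the basis of $\R^2$ dual to $n_1$, $n_2$ at this point. Then $\nabla K_1$ and $\nabla K_2$ project to linearly independent nilpotent elements in each copy of $\mathfrak{sl}(2,\R)$.

Two such elements have nonzero bracket and generate $\mathfrak{sl}(2,\R)$. Hence $\mathfrak h_\pm$ is nonzero by the second fact above, and is an ideal by the first. So $\mathfrak h_\pm=\wedge^2_\pm$. The remaining assertions follow, since a Ricci-flat metric which is selfdual or antiselfdual induces a flat connection on one of the bundles $\wedge^2_\pm$.
\end{proof}

Finally, the freedom in the profiles cannot be absorbed by diffeomorphisms.

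\begin{thm}\label{moduli}
If two of the metrics of Theorem~{\rm\ref{main}} are isometric up to a constant factor, then they have the same set of profiles $\{f_1,f_2\}$. Thus each principal $T^2$-bundle over $S^2$ carries an infinite dimensional family of pairwise non-homothetic Ricci-flat metrics.
\end{thm}

\begin{proof}
I first show that $T=\R^2/\Lambda$ is a maximal compact torus in the isometry group of $g$, which is a Lie group. Any torus $T'\supseteq T$ of isometries acts on $B$ preserving the Gram matrix $\gamma=\rho\hat\gamma$ of the generators of $T$. By~\eqref{regular}, $\gamma=\im(s\,m_0^2)+O(|s|^2)$ near a corner, so $\gamma$ is an immersion there. The orbits of $T'$ are therefore $2$-dimensional on an open subset of $M$. An effective torus action on a connected manifold is locally free on a dense set, so $T'=T$.

Maximal compact tori in a connected Lie group are conjugate. A homothety between two of the metrics may therefore be assumed to intertwine the torus actions, up to an isomorphism of the tori. It then induces a diffeomorphism $\Phi$ of $B$ which is conformal for $\dd x\,\dd y$ on $B^\circ$, and which identifies the Gram matrices up to a constant factor and a constant change of basis. In particular $\Phi$ preserves $\rho$ up to a constant factor, and this factor is $1$ because $\rho$ has maximum $2$.

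The null curves of $\dd x\,\dd y$ in $B^\circ$ are closed, except for the four arcs joining the corners. These are given by $y\in\{0,\pi\}$, $0<x<\pi$ and by $x\in\{0,\pi\}$, $0<y<\pi$. So $\Phi$ permutes these arcs. Write $z\in(0,\pi)$ for the nonconstant coordinate on each arc. Since $\rho=\sin^2z$, $\Phi$ maps one arc to another by $z\mapsto z$ or by $z\mapsto\pi-z$.

On an arc, $ab=0$, so $\psi=\pi/4$ and $\hat\gamma=\pm\operatorname{diag}\bigl(e^{2u},-e^{-2u}\bigr)$. Hence
\begin{gather*}
\hat\gamma(\pi-z)^{-1}\hat\gamma(z)=\operatorname{diag}\bigl(e^{2\delta(z)},e^{-2\delta(z)}\bigr),\qquad \delta(z)=u(z)-u(\pi-z).
\end{gather*}
This family of matrices, taken up to simultaneous conjugation and reversal of $z$, determines the function $\delta$ up to an overall sign. By~\eqref{wf} and~\eqref{W}, for $0<z<\pi/2$,
\begin{gather*}
\delta(z)=\int_{\sin^2z}^1\frac{f(k)\sqrt k}{\sqrt{k-\sin^2z}}\,\dd k,
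\end{gather*}
where $f=f_1$ on the first two arcs and $f=f_2$ on the other two. The Abel transform is injective on continuous functions, so $f$ is determined up to sign, and the condition $f(1)=1$ fixes the sign.
\end{proof}

\appendix
\section{The Einstein equations with two commuting Killing fields}

The equations used in Theorem~\ref{local} are standard (see, e.g.,~\cite{BeZa}), but they are usually stated in Lorentzian signature, so I include the short derivation. Let $g=h+\gamma_{ij}\dd t^i\dd t^j$, where $h$ is a metric on a surface and $\gamma$ is a nondegenerate symmetric $2\times2$ matrix of functions on that surface. Put $\rho=|\det\gamma|^{1/2}$ and $J=\gamma^{-1}\dd\gamma$, so that $\tr J=2\,\dd\log\rho$.

With Greek indices for the surface, the nonzero Christoffel symbols of $g$ are those of $h$ together with
\begin{gather*}
\Gamma^i_{\mu j}=\Gamma^i_{j\mu}=\tfrac12(J_\mu)^i{}_j,\qquad \Gamma^\mu_{ij}=-\tfrac12h^{\mu\nu}\partial_\nu\gamma_{ij}.
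\end{gather*}
Substitution in the coordinate formula for the Ricci tensor gives $\Ric_{\mu i}=0$ and
\begin{gather}
\gamma^{ik}\Ric_{kj}=-\frac1{2\rho}\operatorname{div}_h(\rho J)^i{}_j,\label{ricfib}\\
\Ric_{\mu\nu}=\Ric(h)_{\mu\nu}-\nabla^h_\mu\nabla^h_\nu\log\rho-\tfrac14\tr(J_\mu J_\nu).\label{ricbase}
\end{gather}

\begin{prop}\label{reduced}
Let $g=\Omega\,\dd x\,\dd y+\rho\,\hat\gamma_{ij}\dd t^i\dd t^j$, where $\Omega>0$, $\rho>0$ and $\hat\gamma$ are smooth functions of $(x,y)$, and $\det\hat\gamma=-1$. Put $\hat J=\hat\gamma^{-1}\dd\hat\gamma$ and $E(X,Y)=\frac14\tr\bigl(\hat J(X)\hat J(Y)\bigr)$, and let ${*\dd x}=\dd x$, ${*\dd y}=-\dd y$. Suppose that $\rho_{xy}=0$, that $\dd\rho\neq0$ on a dense set, and that
\begin{gather}
\dd(\rho\,{*\hat J})=0,\label{wave}\\
\rho_x(\log\Omega)_x=\rho_{xx}-\frac{\rho_x^2}{2\rho}+\rho E(\partial_x,\partial_x),\qquad
\rho_y(\log\Omega)_y=\rho_{yy}-\frac{\rho_y^2}{2\rho}+\rho E(\partial_y,\partial_y).\label{constr}
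\end{gather}
Then $g$ is Ricci-flat.
\end{prop}

\begin{proof}
Here $J=\hat J+(\dd\log\rho)\,{\rm id}$, and $*$ is the Hodge star of $h=\Omega\,\dd x\,\dd y$ for a suitable orientation. So~\eqref{ricfib} vanishes by~\eqref{wave} and $\rho_{xy}=0$. Since $\Ric(h)$ is a multiple of $h$ and $\nabla^h_{\partial_x}\partial_x=(\log\Omega)_x\partial_x$, equation~\eqref{ricbase} gives
\begin{gather*}
\Ric_{xx}=-(\log\rho)_{xx}+(\log\Omega)_x(\log\rho)_x-\tfrac12\bigl((\log\rho)_x\bigr)^2-E(\partial_x,\partial_x).
\end{gather*}
This vanishes by~\eqref{constr}, and likewise $\Ric_{yy}=0$. Hence $\Ric=\chi h$ for some function $\chi$, and the Einstein tensor of $g$ is $-\chi\,\gamma_{ij}\dd t^i\dd t^j$. The divergence of this tensor is $\frac12\chi\tr J=\chi\,\dd\log\rho$. By the contracted Bianchi identity, $\chi=0$ wherever $\dd\rho\neq0$, and therefore everywhere.
\end{proof}

\end{document}
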